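\documentclass{amsproc}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{claim}{Claim}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}

\numberwithin{equation}{section}

\begin{document}
\title[Products of compact spaces and copies of $c_0(\omega_1)$]
{On products of compact spaces and complemented copies of $c_0(\omega_1)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
L. Candido and P. Koszmider showed, assuming $\clubsuit$, that for each
$1\leq n\leq\omega$ there is a compact space $K_n$ of weight $\omega_1$ such
that $C(K_n)$ is weakly Lindel\"of and contains $c_0(\omega_1)$, while a finite
power $K_n^m$ yields a complemented copy of $c_0(\omega_1)$ in $C(K_n^m)$
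exactly when $m>n$. We give a simpler proof of this theorem.

From a single algebra of subsets of $\omega_1$ we obtain compact spaces $K(P)$,
for $P\subseteq\omega$, such that $c_0(\omega_1)$ embeds as a complemented
subspace of $C(K(P_1)\times\dots\times K(P_m))$ if and only if
$P_1\cap\dots\cap P_m=\emptyset$. The spaces $K_n$ are finite disjoint unions of
these.
\end{abstract}

\maketitle

\section{Introduction}

Taking the square of a compact space $K$ can create complemented subspaces which
$C(K)$ does not have. By the theorem of P. Cembranos (\cite{Cem}) and
F. Freniche (\cite{Fre}), $c_0$ embeds complementably in $C(K\times K)$ for every
infinite $K$. For $c_0(\omega_1)$ the situation depends on set theory.
E. M. Galego and J. Hagler (\cite{GaHa}), using work of S. Todorcevic
(\cite{Todo}), showed under Martin's Maximum that $C(K\times K)$ has a
complemented copy of $c_0(\omega_1)$ whenever $K$ has weight $\omega_1$ and $C(K)$
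contains $c_0(\omega_1)$. On the other hand, L. Candido and P. Koszmider
(\cite{CK}) showed under Ostaszewski's principle $\clubsuit$ that such a copy may
first appear in any prescribed power of $K$ beyond the first, or in none.

The purpose of this note is to give a simpler proof of the latter result. We
allow the factors of the product to be different, and this reduces the matter to
whether certain sets of integers have a common element.

\begin{theorem}[$\clubsuit$]\label{products}
There are compact scattered spaces $K(P)$, for $P\subseteq\omega$, each of weight
$\omega_1$ and with uncountably many isolated points, such that the following
holds for every finite product $M=K(P_1)\times\dots\times K(P_m)$.
\begin{enumerate}
\item If $P_1\cap\dots\cap P_m=\emptyset$, then $C(M)$ has a complemented copy of
$c_0(\omega_1)$.
\item If $P_1\cap\dots\cap P_m\neq\emptyset$, then every operator from $C(M)$ into
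$c_0(\omega_1)$ has separable range.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $K(P)$ be the compact space associated in Section \ref{sec:rings} with the
ring $\cR_P$ of Proposition \ref{construction}. Then (1) is given by Proposition
\ref{positive} and (2) by Proposition \ref{negative}.
\end{proof}

As $\clubsuit$ holds in the constructible universe, the next two theorems contain
the consistency statement \cite[Theorem 1.2]{CK}, together with the bound on the
weight and the Lindel\"of property which are part of the main result of that
paper.

\begin{theorem}[$\clubsuit$; Candido, Koszmider]\label{main}
For each $1\leq n\leq\omega$ there is a compact scattered space $K_n$ of weight
$\omega_1$ such that $C(K_n)$ contains an isometric copy of $c_0(\omega_1)$ and,
for $1\leq m<\omega$, the space $C(K_n^m)$ has a complemented copy of
$c_0(\omega_1)$ if and only if $m>n$. If $m\leq n$, then every operator from
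$C(K_n^m)$ into $c_0(\omega_1)$ has separable range.
\end{theorem}
\begin{proof}
For $n<\omega$ put $P_i=\{0,\dots,n\}\setminus\{i\}$ and let $K_n$ be the disjoint
union of $K(P_0),\dots,K(P_n)$. Put $K_\omega=K(\{0\})$. The characteristic
functions of isolated points span a copy of $c_0(\omega_1)$ in each $C(K_n)$.

For $n<\omega$ the space $C(K_n^m)$ is the direct sum of the finitely many spaces
$C(K(P_{i_1})\times\dots\times K(P_{i_m}))$. The set
$P_{i_1}\cap\dots\cap P_{i_m}$ is empty exactly when
$\{i_1,\dots,i_m\}=\{0,\dots,n\}$. So if $m>n$, then Theorem \ref{products}(1)
applies to some summand. If $m\leq n$, then Theorem \ref{products}(2) applies to
every summand; it also applies to every finite power of $K_\omega$. Finally, a
space with a complemented copy of $c_0(\omega_1)$ has an operator onto
$c_0(\omega_1)$.
\end{proof}

\begin{theorem}[$\clubsuit$]\label{lindelof}
The Banach spaces $C(K_n)$ above, $1\leq n\leq\omega$, are Lindel\"of in the weak
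topology.
\end{theorem}
\begin{proof}
We argue as in \cite{CK}. A theorem of G. Sokolov (\cite[Theorem 2.3]{Sok}) says
that $C(K)$ is Lindel\"of in the pointwise topology provided that $K$ is compact,
$K^{(\omega_1)}=\emptyset$, and the closure of each countable subset of $K$ has a
countable network. By Proposition \ref{construction}(1) it applies to $K_n$.
Hence closed balls of $C(K_n)$ are pointwise Lindel\"of. Radon measures on
compact scattered spaces are atomic (\cite{Rud}), so the weak and the pointwise
topologies agree on these balls, and countably many of them cover $C(K_n)$.
\end{proof}

Sokolov's theorem is needed only for Theorem \ref{lindelof}. The proof of Theorem
\ref{main} uses nothing beyond Stone duality, the Riesz and Stone--Weierstrass
theorems and elementary topology.

Several ingredients come from earlier work. Spaces which are finite-to-one over
$\omega_1$, built by adding limits to guessed sequences, appear in the paper of
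A. Dow, H. Junnila and J. Pelant (\cite[Example 2.17]{DJP}, under $\diamondsuit$),
in that of P. Koszmider and P. Zieli\'nski (\cite[Section 4]{KZ}), and in
\cite{CK, Can2}. Our algebra is a Boolean form of these constructions, and the
coding of finite tuples by ordinals goes back to \cite[Lemma 4.4]{KZ}.
Proposition \ref{negative} is a gliding hump argument; statements similar to its
two claims are proved for other operators in \cite[Section 3]{Can1}. Controlling a
product through the intersection of subsets of $\omega_1$ attached to its factors
is an idea familiar from the work of W. Fleissner and K. Kunen on Baire spaces
(\cite{FK}). In Section \ref{sec:comparison} we say which steps of \cite{CK} the
present proof avoids.

Compact spaces are Hausdorff, scalars are real, and operators are linear and
bounded. An ordinal is the set of its predecessors; thus $A\cap\delta$ is the part
of $A$ below $\delta$. For a subset $A$ of a topological space, $A'$ is the set of
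its accumulation points in that space, and $A^{(h)}$ is the $h$-th iterated
derived set. Sets of ordinals are considered in $[0,\omega_1)$ with the order
topology.

\section{Rings of countable sets, gluing and operators into $c_0(\omega_1)$}
\label{sec:rings}

No additional axiom is used in this section.

\begin{definition}
A family $\cR$ of countable subsets of $\omega_1$ is an \emph{admissible ring} if
it contains all finite sets, is closed under finite unions and differences, and
for each $\delta<\omega_1$ the family $\{A\cap\delta: A\in\cR\}$ is a countable
subfamily of $\cR$.
\end{definition}

The members of such a ring and their complements in $\omega_1$ form a Boolean
algebra of size $\omega_1$. Its Stone space $K(\cR)$ therefore has weight
$\omega_1$. We write $\widehat A$ for the clopen set corresponding to $A$, and
$\infty$ for the ultrafilter consisting of the complements of members of $\cR$.
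Each $\alpha<\omega_1$ is identified with its principal ultrafilter, which is an
isolated point.

Fix admissible rings $\cR_1,\dots,\cR_m$ and let
$M=K(\cR_1)\times\dots\times K(\cR_m)$. A \emph{box} with \emph{sides}
$A_j\in\cR_j\cup\{\omega_1\}$ is the set
$\widehat{A_1}\times\dots\times\widehat{A_m}\subseteq M$. By the
Stone--Weierstrass theorem the characteristic functions of boxes span a dense
subspace of $C(M)$.

\begin{proposition}\label{positive}
If $A_1\cap\dots\cap A_m$ is finite whenever $A_j\in\cR_j$ for all $j$, then $C(M)$
has a complemented copy of $c_0(\omega_1)$.
\end{proposition}
\begin{proof}
Let $\lambda_\alpha$ be the product of the measures $\delta_\alpha-\delta_\infty$
on the $m$ factors. Define $T:C(M)\to\ell_\infty(\omega_1)$ by
$T(f)(\alpha)=\int f\,d\lambda_\alpha$. If $B$ is a box with sides $A_j$, then
$T(\chi_B)=0$ when some side is $\omega_1$, and
$T(\chi_B)=\chi_{A_1\cap\dots\cap A_m}$ otherwise. So $T$ takes values in
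$c_0(\omega_1)$. Let $J:c_0(\omega_1)\to C(M)$ be the isometric embedding which
sends $\chi_{\{\alpha\}}$ to the characteristic function of the isolated point
$(\alpha,\dots,\alpha)$. Then $TJ$ is the identity, and $JT$ is a projection onto
the range of $J$.
\end{proof}

\begin{definition}
We say that $(\cR_1,\dots,\cR_m)$ has the \emph{gluing property} if the following
holds. Whenever $X\subseteq\omega_1$ is uncountable and $A^\xi_j\in\cR_j$ satisfy
$A^\xi_j\cap\xi=\emptyset$ for $\xi\in X$ and $1\leq j\leq m$, there are
$\xi_0<\xi_1<\dots$ in $X$ such that $\bigcup_{r<\omega}A_j^{\xi_r}\in\cR_j$ for
every $j$.
\end{definition}

Since the sets $A^\xi_j$ may be empty, the property is preserved when one of the
rings is omitted.

\begin{proposition}\label{negative}
If $(\cR_1,\dots,\cR_m)$ has the gluing property, then every operator
$T:C(M)\to c_0(\omega_1)$ has separable range.
\end{proposition}
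\begin{proof}
We use induction on $m$. For $m=0$ we have $C(M)=\R$. Let $m\geq1$, and let
$\mu_\alpha$ be the measure on $M$ representing the functional
$f\mapsto T(f)(\alpha)$.

\begin{claim}[1]
For each $\delta<\omega_1$, all but countably many $\mu_\alpha$ vanish on every box
which has a side included in $\delta$ or equal to $\omega_1$.
\end{claim}
There are only countably many choices of such a side $A$ and of its position $j$.
For each choice, $g\mapsto T(\chi_{\widehat A}\otimes g)$ is an operator on
$C(\prod_{i\neq j}K(\cR_i))$, so it has separable range by the inductive
hypothesis. It remains to note that all members of a separable subset of
$c_0(\omega_1)$ vanish outside one countable set.

\begin{claim}[2]
For each $\alpha$ and all sufficiently large $\delta<\omega_1$, the measure
$\mu_\alpha$ vanishes on every box which has a side disjoint from $\delta$.
\end{claim}
Otherwise, as the members of the rings are countable, we could choose uncountably
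many boxes of nonzero measure whose $j$-th sides, for one fixed $j$, are pairwise
disjoint. These boxes would be pairwise disjoint, which is impossible for a
finite measure.

\medskip
Suppose that the range of $T$ is nonseparable. Then uncountably many $\mu_\alpha$
are nonzero. For each $\xi<\omega_1$ choose $\alpha_\xi\geq\xi$ such that
$\mu_{\alpha_\xi}$ is nonzero and is as in Claim 1 for $\delta=\xi$. Choose a box
$B_\xi$, with sides $A^\xi_j$, such that $\mu_{\alpha_\xi}(B_\xi)\neq0$. By the
choice of $\alpha_\xi$ no side is $\omega_1$, and replacing $A^\xi_j$ by
$A^\xi_j\setminus\xi$ does not change the measure of the box. So we may assume
that
$$A^\xi_j\subseteq[\xi,\xi^*)\qquad(1\leq j\leq m),$$
where $\xi^*>\alpha_\xi$ is a countable ordinal so large that Claim 2 holds for
$\alpha_\xi$ and $\delta=\xi^*$.

Take $\varepsilon>0$ and an uncountable $X\subseteq\omega_1$ such that
$|\mu_{\alpha_\xi}(B_\xi)|>\varepsilon$ for $\xi\in X$, and $\xi^*\leq\eta$ for
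$\xi<\eta$ in $X$. The $\alpha_\xi$ for $\xi\in X$ are then distinct. The gluing
property gives $\xi_0<\xi_1<\dots$ in $X$ such that the sets
$A_j=\bigcup_r A^{\xi_r}_j$ are the sides of a box $B$. For $\xi=\xi_r$, each $A_j$
is the disjoint union of three members of $\cR_j$, namely
$$A_j\cap\xi,\qquad A_j^\xi,\qquad A_j\setminus\xi^*.$$
This splits $B$ into $3^m$ boxes, and $\mu_{\alpha_\xi}$ vanishes on all of them
except $B_\xi$. Hence
$|T(\chi_B)(\alpha_{\xi_r})|=|\mu_{\alpha_{\xi_r}}(B_{\xi_r})|>\varepsilon$ for
every $r<\omega$, contradicting $T(\chi_B)\in c_0(\omega_1)$.
\end{proof}

\section{A family of rings from $\clubsuit$}\label{sec:club}

It remains to produce the rings.

\begin{proposition}[$\clubsuit$]\label{construction}
There are admissible rings $\cR_P$, for $P\subseteq\omega$, such that:
\begin{enumerate}
\item $K(\cR_P)^{(\omega+1)}=\emptyset$, and countable subsets of $K(\cR_P)$ have
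countable closures;
\item if $P_1\cap\dots\cap P_m=\emptyset$ and $A_j\in\cR_{P_j}$ for all $j$, then
$A_1\cap\dots\cap A_m$ is finite;
\item if $P_1\cap\dots\cap P_m\neq\emptyset$, then $(\cR_{P_1},\dots,\cR_{P_m})$ has
the gluing property.
\end{enumerate}
\end{proposition}

We recall the principle, which was introduced in \cite{Osta}.

\begin{definition}
$\clubsuit$ asserts that one can assign to each nonzero limit ordinal
$\gamma<\omega_1$ a cofinal set $S_\gamma\subseteq\gamma$ of order type $\omega$ so
that every uncountable subset of $\omega_1$ includes some $S_\gamma$.
\end{definition}

\begin{proof}[Proof of Proposition \ref{construction}]
A \emph{label} is a tuple $(k;A_1,\dots,A_m)$, where $k<\omega$, $1\leq m<\omega$
and the $A_j$ are subsets of $\omega_1$. By recursion on the limit ordinals
$\gamma<\omega_1$, including $0$, we define a \emph{colour} $c(\gamma)<\omega$, a
finite family $\cG_\gamma$ of subsets of $\gamma$, and labels $t_\alpha$ for
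$\gamma\leq\alpha<\gamma+\omega$.

At a stage $\gamma>0$ write $S_\gamma=\{\alpha_0<\alpha_1<\dots\}$ and put
$\alpha_{-1}=0$. If there are $k$ and $m$ such that for all $r<\omega$
\begin{equation}\label{active}
t_{\alpha_r}=(k;A^r_1,\dots,A^r_m)\quad\text{with}\quad
A^r_1,\dots,A^r_m\subseteq[\alpha_{r-1},\alpha_r),
\end{equation}
then we put
$$c(\gamma)=k,\qquad
\cG_\gamma=\Big\{\bigcup_{r<\omega}A^r_j: 1\leq j\leq m\Big\}.$$
Otherwise, and also for $\gamma=0$, we put $c(\gamma)=0$ and
$\cG_\gamma=\emptyset$. Now let $\cA_\gamma$ be the algebra of subsets of
$\omega_1$ generated by the ordinals below $\gamma+\omega$ and the members of the
$\cG_\delta$ for $\delta\leq\gamma$. It is countable, so we can list all labels
whose sets come from $\cA_\gamma$ as $t_\alpha$, $\gamma\leq\alpha<\gamma+\omega$.
This ends the recursion.

Let $\cA=\bigcup_\gamma\cA_\gamma$. We record two facts.
\begin{itemize}
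\item[(a)] Each label whose sets come from $\cA$ equals $t_\alpha$ for arbitrarily
large $\alpha$.
\item[(b)] If $G\in\cG_\delta$ and $\beta<\delta$, then $G\cap\beta\in\cA_\gamma$
for some $\gamma<\delta$.
\end{itemize}
Fact (a) holds because the algebras increase. Fact (b) holds because only
finitely many of the sets whose union is $G$ meet $\beta$.

For $P\subseteq\omega$ define
$$\cR_P=\{A\in\cA:\ c[A']\subseteq P\ \text{ and }\ A^{(h)}=\emptyset
\text{ for some }h<\omega\}.$$
This is an ideal of $\cA$ containing the finite sets. Its members are countable,
since an uncountable subset of $\omega_1$ has an uncountable derived set.

To study these ideals, consider the Stone space of $\cA$, with the notation
$\widehat A$ as before, and its open subspace
$L=\bigcup_{\beta<\omega_1}\widehat\beta$. For $u\in L$ let $\phi(u)$ be the least
$\gamma$ with $[0,\gamma]\in u$.

\begin{claim}[1]
The map $\phi:L\to[0,\omega_1)$ is continuous and finite-to-one.
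\end{claim}
The preimage of each $[0,\gamma]$ is the clopen set $\widehat{\gamma+1}$, so $\phi$
is continuous. The fibre over $\gamma$ contains just one principal ultrafilter.
Let $u$ be a nonprincipal one in this fibre. Then the ordinals belonging to $u$
are exactly those $\geq\gamma$, and $\gamma$ is a limit ordinal. For
$\delta<\gamma$ no member of $\cG_\delta$ is in $u$. For $\delta>\gamma$ and
$G\in\cG_\delta$ we have $G\in u$ if and only if $G\cap\gamma\in u$. By (b) and
induction on $\delta$, it follows that $u\cap\cG_\gamma$ determines
$u\cap\cA_\delta$ for every $\delta$, and so determines $u$. As $\cG_\gamma$ is
finite, so is the fibre.

\begin{claim}[2]
Each $\cR_P$ is an admissible ring and satisfies (1).
\end{claim}
By Claim 1 the compact set $\widehat\delta$ is countable for each
$\delta<\omega_1$. Hence it has countably many clopen subsets, that is, only
countably many members of $\cA$ are included in $\delta$. Since $\delta\in\cA$ and
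$\cR_P$ is an ideal, $\cR_P$ is admissible.

By Stone duality, $K(\cR_P)$ is the one-point compactification of the open
subspace $L_P=\bigcup\{\widehat A:A\in\cR_P\}$ of $L$. The set
$L_P\cap\widehat\delta$ is countable and closed in $L_P$, so its union with
$\{\infty\}$ is closed in $K(\cR_P)$. Every countable subset of $K(\cR_P)$ lies in
such a union, and therefore has countable closure.

Being continuous and finite-to-one, $\phi$ satisfies $\phi[F']\subseteq\phi[F]'$
for all $F\subseteq L$. For $A\in\cR_P$, the set $\widehat A$ is the closure of the
set of principal ultrafilters at points of $A$, and $\phi$ maps the latter set
onto $A$. Thus $\phi[(\widehat A\,)^{(h)}]\subseteq A^{(h)}$ for $1\leq h<\omega$,
and the open set $\widehat A$ has finite height. It follows that
$K(\cR_P)^{(\omega)}\subseteq\{\infty\}$, which gives (1).

\begin{claim}[3]
Conditions (2) and (3) hold.
\end{claim}
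If $A_j\in\cR_{P_j}$ and $A_1\cap\dots\cap A_m$ is infinite, then this intersection
has an accumulation point $\gamma<\omega_1$, and
$c(\gamma)\in P_1\cap\dots\cap P_m$. This proves (2).

For (3), let $k\in P_1\cap\dots\cap P_m$, and let $X$ and $A^\xi_j\in\cR_{P_j}$ be
as in the definition of the gluing property. By (a), for each $\xi\in X$ there is
$\alpha_\xi>\xi$ with
$$t_{\alpha_\xi}=(k;A^\xi_1,\dots,A^\xi_m)\quad\text{and}\quad
A^\xi_1,\dots,A^\xi_m\subseteq[\xi,\alpha_\xi).$$
Passing to an uncountable subset of $X$, we may assume that $\alpha_\xi\leq\eta$
for $\xi<\eta$ in $X$, and that a single $h<\omega$ satisfies
$(A^\xi_j)^{(h)}=\emptyset$ for all $\xi\in X$ and all $j$. By $\clubsuit$ there are
$\gamma$ and $\xi_0<\xi_1<\dots$ in $X$ with
$S_\gamma=\{\alpha_{\xi_r}:r<\omega\}$. Then \eqref{active} holds at stage
$\gamma$. So $c(\gamma)=k$, and the sets $G_j=\bigcup_r A^{\xi_r}_j$ belong to
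$\cA$. For $\beta<\gamma$ the clopen interval $[0,\beta]$ meets only finitely many
of the $A^{\xi_r}_j$, whence
$$G_j^{(l)}\subseteq\{\gamma\}\cup\bigcup_{r<\omega}(A_j^{\xi_r})^{(l)}
\qquad(l<\omega).$$
Taking $l=1$ we get $c[G_j']\subseteq P_j$, and taking $l=h$ we get
$G_j^{(h+1)}=\emptyset$. Thus $G_j\in\cR_{P_j}$ for every $j$.
\end{proof}

\section{The spaces of L. Candido and P. Koszmider}\label{sec:comparison}

The proofs of the theorems of the introduction are now complete, and we compare
them with the original ones. The numbering below is that of the arXiv version of
\cite{CK}.

There the complemented copy is obtained from an $n$-to-$1$ map onto
$[0,\omega_1)$, by showing that certain alternating sums of $(n+2)!$ point masses
cancel (\cite[Proposition 2.1]{CK}). Here the colours ensure that the diagonal
meets each box with countable sides in a finite set, and the projection is read
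off from the diagonal.

The negative part in \cite{CK} passes through the notion of an $(n+1)$-diverse
space. It requires approximating measures by finitely supported ones, keeping
track of coincidences among coordinates, and a $\Delta$-system argument
(\cite[Propositions 2.3 and 3.1]{CK}). Here these steps are replaced by induction
on the number of factors, which makes all the error terms zero.

Lastly, the topology in \cite{CK} is built separately for each $n$, by a recursion
which has to preserve separation, local compactness and bounds on heights. Our
recursion serves all $n$ and has no inductive hypotheses to preserve. The bounds
on heights are imposed afterwards, by passing to an ideal.

Diversity and the $n$-to-$1$ map are the tools of \cite{CK}, and we do not claim
them for our spaces. We do recover the application made in \cite[Theorem 1.3]{CK}.
Following \cite{DJP}, call a Banach space \emph{weakly pcc} if it has no
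uncountable point-finite family of weakly open sets, and \emph{half-pcc} if it has
no such family of open half-spaces. By \cite[Theorem 1.6]{DJP}, a Banach space is
half-pcc if and only if all its operators into $c_0(\omega_1)$ have separable
range.

\begin{proposition}[$\clubsuit$]
For $1\leq n<\omega$ the space $C(K_n)$ is half-pcc and is not weakly pcc.
\end{proposition}
\begin{proof}
The first assertion follows from Theorem \ref{main} with $m=1$. Write $\alpha_i$
and $\infty_i$ for the points $\alpha$ and $\infty$ of the summand $K(P_i)$ of
$K_n$. The sets
$$O_\alpha=\{f\in C(K_n): f(\alpha_i)-f(\infty_i)>1\text{ for all }i\leq n\}
\qquad(\alpha<\omega_1)$$
are weakly open, and they are distinct because $2\sum_{i\leq n}\chi_{\{\alpha_i\}}$
belongs only to $O_\alpha$. Given $f$, the compact set
$\{x\in K(P_i): f(x)-f(\infty_i)\geq1\}$ misses $\infty_i$, so it lies in
$\widehat{A_i}$ for some $A_i\in\cR_{P_i}$. If $f\in O_\alpha$, then
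$\alpha\in A_0\cap\dots\cap A_n$, and this set is finite by Proposition
\ref{construction}(2).
\end{proof}

\end{document}
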